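# A short proof that bandwidth dimensions fill the unit interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hannah and O'Meara showed that the bandwidth dimensions of finitely generated algebras over a field are precisely the real numbers in $[0,1]$. We give a short, self-contained proof. The value $r$ is taken by the algebra generated by the two standard shifts and the map $e_n\mapsto e_{n+[n^r]}$. The upper bound of $1$, for all countable-dimensional algebras, comes from a single Gram–Schmidt induction.

## 1. Introduction

Gelfand–Kirillov dimension measures an algebra by the number of independent elements that short products of its generators can produce. In [2], Hannah and O'Meara proposed measuring instead how narrow a band about the diagonal can hold a faithful representation by infinite matrices. Throughout, $F$ is an arbitrary field, algebras are associative $F$-algebras with $1\ne0$, and embeddings preserve $1$.

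Let $\mathbf N=\{1,2,\dots\}$, and let $B(F)$ be the algebra of $\mathbf N\times\mathbf N$ matrices over $F$ with finitely many nonzero entries in each row and each column. Goodearl, Menal and Moncasi [1] proved that $B(F)$ contains a copy of every countable-dimensional algebra. Bandwidth dimension makes their result quantitative. Following [2], call $g:\mathbf N\to\mathbf R^+$ a *growth curve* for a matrix $x$ if
$$x(i,n)=x(n,i)=0\qquad\text{whenever } i>n+g(n).$$
The matrix has $\mathrm O(g(n))$ *growth* if some constant multiple of $g$ is a growth curve for it. A subalgebra has $\mathrm O(g(n))$ growth if each of its elements does, with a constant that may depend on the element. *Linear growth* means $\mathrm O(n)$ growth.

The two theorems below were announced in [2], with full proofs in [3] and [8]. Only the proofs given here are offered as new. Our comparisons with the original arguments refer to the outlines in [2], and we know of no later simplification of them.

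## 2. Statement of main results

**Theorem 1** (Hannah–O'Meara). *Any countable-dimensional $F$-algebra is isomorphic to a subalgebra of $B(F)$ having linear growth.*

The original proof first embeds the algebra in a finitely generated one, using [9], and then puts the generators in block tridiagonal form. Our proof, in Section 4, treats a countable spanning set directly and needs neither stage. Its method is an old one. It combines the back-and-forth construction of dual bases, which goes back to Mackey [6], with the scheduling used for Weiss's staircase forms on Hilbert space (see [10, Theorem 2.1], and [5] for countable families). Row- and column-finite forms for countable families of matrices are also obtained in [1] and [7].

For $0\le r\le1$, write $G(r)$ for the set of matrices in $B(F)$ with $\mathrm O(n^r)$ growth. It is a subalgebra, as we check at the start of Section 3.

**Definition** [2]. The *bandwidth dimension* of a countable-dimensional algebra $A$ is the infimum of the $r\geq0$ for which $A$ embeds in $B(F)$ with $\mathrm O(n^r)$ growth.

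By Theorem 1 this number lies in $[0,1]$. The main theorem says that there is no other restriction.

**Theorem 2** (Hannah–O'Meara). *Over every field $F$, the set of bandwidth dimensions of finitely generated algebras is $[0,1]$.*

We prove the following more precise statement: *for each $r\in[0,1]$ there is a three-generator subalgebra of $G(r)$ that embeds in no $G(s)$ with $0\le s<r$.*

The original proof is described in [2] as taking over twenty pages. It uses eight generators, including a matrix of "binary search" blocks, to produce the matrix units of a sequence of growing diagonal blocks by short products. It then estimates the growth curves of those products and follows families of orthogonal idempotents through an arbitrary embedding. The cases $r=0$ and $r=1$ are handled separately.

We keep two ideas from that proof: including a shift among the generators, and deriving conflicting bounds on the positions of the images of matrix units. The simplification is to follow only one column of matrix units, applied to one vector. Linear independence gives one bound, and a single multiplication gives the other. No blocks or estimates for long products are needed, and one argument covers all $r$.

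## 3. Proof of Theorem 2

Let $E$ be the space of columns with finitely many nonzero entries, with standard basis $e_1,e_2,\dots$. For real $t\ge1$, put $E_t=\operatorname{span}\{e_i:i\le t\}$. For $0\le r\le 1$, the definition says that $cn^r$ is a growth curve for $x$ exactly when
$$xE_t\subseteq E_{t+ct^r}\quad\text{and}\quad x^{\mathsf T}E_t\subseteq E_{t+ct^r}\qquad\text{for all }t\ge1. \tag{1}$$
Since $(t+dt^r)^r\le(1+d)t^r$, it follows that a product of matrices with growth curves $cn^r$ and $dn^r$ has growth curve $(c+d+cd)n^r$. The set $G(r)$ is also a subspace containing $1$, so it is a subalgebra.

Fix $r\in[0,1]$ and set
$$f(n)=n+[n^r],$$
where $[\ ]$ is the integer part. Then $f(1)=2$. Also $f(n+1)-f(n)$ is always $1$ or $2$, because $0\le(n+1)^r-n^r\le1$. Define matrices $u,v,y$ by
$$ue_n=e_{n+1},\qquad v=u^{\mathsf T},\qquad ye_n=e_{f(n)},$$
and let $A$ be the algebra they generate. All three have growth curve $n^r$, so $A\subseteq G(r)$.

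The matrix unit with its $1$ in position $(i,j)$ is
$$p_{ij}=u^{i-1}(1-uv)v^{j-1},$$
so it belongs to $A$. (These are Jacobson's matrix units [4].)

**Key Property.** *If $2\le m\le f(n)$, then $p_{m1}$ equals $yp_{k1}$ or $uyp_{k1}$ for some $k\le n$.*

Indeed, take the largest $k$ with $f(k)\le m$. Then $k\le n$, and $m$ is $f(k)$ or $f(k)+1$.

Suppose, for a contradiction, that $\theta:A\to G(s)$ is an embedding with $0\le s<r$. Choose $w\in E$ with $\theta(p_{11})w\ne0$, and put
$$w_n=\theta(p_{n1})w.$$
Let $h(n)$ be the least positive integer such that $w_1,\dots,w_n$ all lie in $E_{h(n)}$.

**Step 1.** *$h(n)\ge n$ for all $n$.*

The matrix $\theta(p_{1j})$ sends $w_j$ to $w_1\ne0$ and kills every other $w_i$. Hence $w_1,\dots,w_n$ are linearly independent, and they lie in a space of dimension $h(n)$.

**Step 2.** *There is a constant $c>0$ such that $h(f(n))\le h(n)+c\,h(n)^s$ for all $n$.*

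Choose $c$ so that $cn^s$ is a growth curve for both $\theta(y)$ and $\theta(uy)$. By the Key Property, each of $w_2,\dots,w_{f(n)}$ is the image of a vector in $E_{h(n)}$ under one of these two matrices. By (1), these vectors lie in $E_{h(n)+c\,h(n)^s}$, and so does $w_1$.

**Step 3.** *There is an $n_0$ such that*
$$\frac{h(f(n))^2}{f(n)}\le\frac{h(n)^2}{n}\qquad\text{for all } n\ge n_0.$$

Since $s<1$, Steps 1 and 2 give
$$\frac{h(f(n))}{h(n)}\le1+c\,h(n)^{s-1}\le1+cn^{s-1}.$$
Since $s<r$ and $[n^r]\ge\frac12n^r$, for all sufficiently large $n$ we have
$$\left(\frac{h(f(n))}{h(n)}\right)^2\le1+(2c+c^2)n^{s-1}\le1+\tfrac12n^{r-1}\le\frac{f(n)}{n}.$$
This proves Step 3.

By Step 3, the ratio $h(n)^2/n$ is bounded along the infinite sequence
$$n_0<f(n_0)<f(f(n_0))<\cdots.$$
By Step 1, that ratio is at least $n$. This is a contradiction, so $A$ has bandwidth dimension exactly $r$. Values greater than $1$ are excluded by Theorem 1, which we prove next. $\square$

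## 4. Proof of Theorem 1

Let $A$ now be any countable-dimensional algebra, spanned by $a_1,a_2,\dots$ (repetitions allowed). The polynomial ring $V=A[X]$ is a left $A$-module of infinite dimension over $F$. For $\varphi$ in the dual space $V^*$ and $a\in A$, write $\varphi a$ for the functional $z\mapsto\varphi(az)$. Call a list of pairs $(z_j,\varphi_j)\in V\times V^*$ *biorthogonal* if $\varphi_i(z_j)=\delta_{ij}$ for all $i,j$.

**Step 1.** *A biorthogonal list of $m-1$ pairs can be extended by one pair so that a prescribed $z\in V$ lies in the span of $z_1,\dots,z_m$. Alternatively, it can be extended by one pair so that a prescribed $\varphi\in V^*$ lies in the span of $\varphi_1,\dots,\varphi_m$.*

We have $V=Z\oplus K$, where $Z=\operatorname{span}\{z_j:j<m\}$ and $K=\bigcap_{j<m}\ker\varphi_j$. Here $K\ne0$, since $V$ is infinite-dimensional. The new pair must satisfy $z_m\in K$, $\varphi_m(Z)=0$ and $\varphi_m(z_m)=1$.

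Given $z$, let $z_m$ be its component in $K$, or any nonzero vector of $K$ if that component is zero. Then choose $\varphi_m$ vanishing on $Z$ with $\varphi_m(z_m)=1$.

Given $\varphi$, let $\varphi_m=\varphi-\sum_{j<m}\varphi(z_j)\varphi_j$, which vanishes on $Z$. If this functional is zero, replace it by any nonzero functional vanishing on $Z$. In either case $\varphi_m$ is nonzero on $K$, so we can choose $z_m\in K$ with $\varphi_m(z_m)=1$.

**Step 2.** *There is an infinite biorthogonal list with $z_1=1$ such that, for all $k,n\in\mathbf N$,*
$$a_kz_n\in\operatorname{span}\{z_j:j\le2^{k+1}n\},\qquad \varphi_na_k\in\operatorname{span}\{\varphi_j:j\le2^{k+1}n\}. \tag{2}$$

Begin with $z_1=1$ and any $\varphi_1$ with $\varphi_1(1)=1$, and construct the remaining pairs in order. Each even $m\ge2$ is uniquely of the form $2^k(2n-1)$ with $k,n\in\mathbf N$. Since $n<m$, the pair $(z_n,\varphi_n)$ is already available at stage $m$. Use Step 1 with $z=a_kz_n$ to choose the $m$th pair, and then with $\varphi=\varphi_na_k$ to choose the $(m+1)$st. As $m+1\le2^{k+1}n$, this gives (2).

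By (2), the linearly independent vectors $z_n$ span an $A$-submodule of $V$. It contains $1$, so it is faithful. Taking matrices with respect to the basis $(z_n)$ therefore gives an injective, identity-preserving homomorphism $\theta$ from $A$ to the column-finite matrices, with
$$\theta(a)(i,j)=\varphi_i(az_j).$$
If $i>2^{k+1}n$, then (2) and biorthogonality give
$$\theta(a_k)(i,n)=\varphi_i(a_kz_n)=0,\qquad\theta(a_k)(n,i)=(\varphi_na_k)(z_i)=0.$$
Thus $\theta(a_k)$ is also row-finite and has growth curve $2^{k+1}n$. Since the $a_k$ span $A$, we conclude that $\theta(A)\subseteq G(1)$. $\square$

## References

1. K. R. Goodearl, P. Menal and J. Moncasi, *Free and residually artinian regular rings*, J. Algebra **156** (1993), 407–432.
2. J. Hannah and K. C. O'Meara, *A new measure of growth for countable-dimensional algebras*, Bull. Amer. Math. Soc. (N.S.) **29** (1993), 223–227.
3. J. Hannah and K. C. O'Meara, *A new measure of growth for countable-dimensional algebras. I*, Trans. Amer. Math. Soc. **347** (1995), 111–136.
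4. N. Jacobson, *Some remarks on one-sided inverses*, Proc. Amer. Math. Soc. **1** (1950), 352–355.
5. J. Loreaux, S. Patnaik, S. Petrovic and G. Weiss, *On commutators of compact operators via block tridiagonalization: generalizations and limitations of Anderson's approach*, arXiv:2203.11995.
6. G. W. Mackey, *On infinite-dimensional linear spaces*, Trans. Amer. Math. Soc. **57** (1945), 155–207.
7. P. P. Nielsen, *Row and column finite matrices*, Proc. Amer. Math. Soc. **135** (2007), 2689–2697.
8. K. C. O'Meara, *A new measure of growth for countable-dimensional algebras. II*, J. Algebra **172** (1995), 214–240.
9. K. C. O'Meara, C. I. Vinsonhaler and W. J. Wickless, *Identity-preserving embeddings of countable rings into 2-generator rings*, Rocky Mountain J. Math. **19** (1989), 1095–1105.
10. S. Patnaik, S. Petrovic and G. Weiss, *Universal block tridiagonalization in $\mathcal B(\mathcal H)$ and beyond*, arXiv:1905.00823.
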